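# Rate equations for graphs from a single adjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danos, Heindel, Honorato-Zimmer and Stucki proved that the generator of a stochastic graph rewriting system, reversible or not, sends each pattern count to an explicit finite linear combination of pattern counts. We give a short proof of their formula in the same generality, including adhesive categories. The proof uses one elementary lemma, which says that gluing is left adjoint to deletion, and applies it once to each side of the rule. No rules or derivations are composed or decomposed.

## 1. Introduction

### Known results

The *generalised rate equation for graphs* describes how the expected number of occurrences of a pattern evolves under stochastic rewriting. Danos, Heindel, Honorato-Zimmer and Stucki obtained it first for reversible systems [DHHS14, DHHS15] and then in general [DHHS20, equations (14) and (15)]. I know of two routes to the general formula.

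**Modularity.** The proof in [DHHS20] cuts a derivation into a small derivation and its extension to a larger context. Its central result is a backward modularity lemma. This is combined with lemmas on forward modularity, derivability, restriction and correspondence of matches. The argument relies on the identification of derivations with pushouts in a category of partial maps.

**Rule composition.** In the rule-algebra approach of Behr, Danos and Garnier [BDG16], one composes the rule with the identity rule on the pattern. For irreversible rewriting this rests on Behr's sesqui-pushout concurrency theorem [B19], and it extends to rules with conditions [BK20]. Behr, Harmer and Krivine [BHK23] deduce concurrency theorems in a few lines from fibrational axioms, but note that verifying those axioms is "still a technically involved task". Mjolsness [M19] obtains a related product formula for labelled graphs by normal ordering of operators. Recent work on automating such calculations also proceeds by rule composition [FJKM26].

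### What is new

The theorem is that of [DHHS20]. The contribution here is a simpler proof, based on the following observation.

Suppose a rule L ← K → R rewrites G to H, and let D be the part of G that survives. The step may be irreversible, but D has the same description on both sides. It is the largest subobject of G that meets L only in K, and it is also the largest subobject of H that meets R only in K. Consequently, for any context E attached along K,

$$
\{\text{copies of }E\text{ attached to }L\text{ in }G\}
\;\cong\;
\{\text{copies of }E\text{ attached to }K\text{ in }D\}
\;\cong\;
\{\text{copies of }E\text{ attached to }R\text{ in }H\}.
$$

Both bijections are instances of one adjunction. They replace the five lemmas of the first route and the concurrency theorem of the second.

The final counting by minimal gluings is taken from [DHHS15, DHHS20] and is reproved below. The only imported results about categories are the basic facts (A) and (B) on unions and intersections, which are evident for graphs.

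## 2. Setting and statement

### The category

The reader may take $\mathcal C$ to be the category of finite directed multigraphs, where monos are injective morphisms and subobjects are subgraphs.

In general we make the assumptions of [DHHS20, Appendix B]. The category $\mathcal C$ is adhesive, and composable pairs of monos have final pullback complements. It also has binary products, and each object has finitely many subobjects. These last two assumptions serve only to make the sums finite.

We use two standard facts about adhesive categories [LS05, §4, and Theorem 5.1 with its corollary].

**(A)** The subobjects of an object form a distributive lattice under $\cap$ and $\cup$. Intersections are pullbacks.

**(B)** Any two monos $X\leftarrow K\to E$ have a pushout, which is a square of monos. A commutative square of monos

$$
\begin{array}{ccc}K&\longrightarrow&X\\ \downarrow&&\downarrow\\ E&\longrightarrow&Y\end{array}
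$$

is a pushout if and only if $X\cap E=K$ and $X\cup E=Y$ as subobjects of $Y$.

A mono $Y\to Z$ identifies the subobjects of $Y$ with the subobjects of $Z$ contained in $Y$. In particular, it preserves $\cap$ and $\cup$.

Write $[X,Y]$ for the set of monos, or *matches*, from $X$ to $Y$. An *extension* of $X$ is an object together with a specified mono from $X$, which we treat as an inclusion. A morphism between extensions of $X$ is *under $X$* if it commutes with the specified monos. We write $[Y,Z]_X$ for the set of monos $Y\to Z$ under $X$. Isomorphisms of extensions of $X$ are always under $X$.

### Gluing and deletion

Fix a mono $K\to X$.

For an extension $E$ of $K$, let $X\oplus E$ be the pushout of $X\leftarrow K\to E$. It is an extension of $X$.

For an extension $Z$ of $X$, let $Z\ominus X$ be the final pullback complement of $K\to X\to Z$. This is an object $D$ with morphisms $K\to D\to Z$ that complete a pullback square and have the following property. For each $C\to Z$, pulling back to $X$ is a bijection from morphisms $C\to D$ over $Z$ to morphisms $C\times_Z X\to K$ over $X$.

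Since $K\to X$ is mono, there is at most one morphism of the second kind. Hence $D\to Z$ is mono, and for every subobject $C\subseteq Z$,

$$
C\subseteq Z\ominus X\quad\Longleftrightarrow\quad C\cap X\subseteq K. \tag{1}
$$

We regard $Z\ominus X$ as an extension of $K$, and (1) is the only property of it that we use. For graphs, $Z\ominus X$ is obtained from $Z$ by deleting the vertices and edges of $X$ outside $K$, together with any edges left dangling.

### Rules

A *rule* $\alpha$ is a span of monos $L\leftarrow K\to R$. Its two legs give the operations $\oplus$ and $\ominus$ for $X=L$ and for $X=R$. For an extension $Z$ of $L$ and an extension $T$ of $R$, put

$$
\alpha Z=R\oplus(Z\ominus L),\qquad \alpha^\dagger T=L\oplus(T\ominus R).
$$

These are the results of applying $\alpha$ and its reverse, as in [DHHS20, Definition 1]. For graphs this is single-pushout rewriting with injective matches. An extension $T$ of $R$ is *derivable* if $T\cong\alpha Z$ for some $Z$.

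For $f\in[L,G]$, let $G_f$ denote $G$ regarded as an extension of $L$ through $f$. The generator of $\alpha$ acts on isomorphism-invariant functions $\varphi$ by

$$
(Q_\alpha\varphi)(G)=\sum_{f\in[L,G]}\bigl(\varphi(\alpha G_f)-\varphi(G)\bigr).
$$

The *pattern count* of an object $F$ is the function $[F](G)=|[F,G]|$.

### Minimal gluings

A *minimal gluing* $\mu$ of $X$ and $F$ is an extension $T_\mu$ of $X$ together with a mono $m_\mu\colon F\to T_\mu$ such that $T_\mu=X\cup m_\mu(F)$. An isomorphism of gluings must commute with the monos from both $X$ and $F$. Let $X*F$ contain one minimal gluing from each isomorphism class.

The sets $[X,Y]$ and $X*Y$ are finite. Indeed, a span of monos $X\leftarrow I\to Y$ is determined up to isomorphism by the subobject $I\subseteq X\times Y$, so there are finitely many such spans. A match is such a span with $I=X$ and identity left leg. By (B), a minimal gluing is the pushout of such a span.

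**Theorem** [DHHS20]. *For every rule $\alpha=(L\leftarrow K\to R)$ and every object $F$,*

$$
Q_\alpha[F]\;=\sum_{\substack{\mu\in R*F\\ T_\mu\text{ derivable}}}[\alpha^\dagger T_\mu]\;-\sum_{\mu\in L*F}[T_\mu]. \tag{2}
$$

*Hence, for finitely many rules $\alpha=(L_\alpha\leftarrow K_\alpha\to R_\alpha)$ with rates $k(\alpha)$ and generator $Q=\sum_\alpha k(\alpha)Q_\alpha$, the formal Kolmogorov equation $\frac{d}{dt}\mathbb E[F]=\mathbb E(Q[F])$ reads*

$$
\frac{d}{dt}\mathbb E[F]=\sum_\alpha k(\alpha)\Biggl(\;\sum_{\substack{\mu\in R_\alpha*F\\ T_\mu\text{ derivable by }\alpha}}\mathbb E[\alpha^\dagger T_\mu]\;-\sum_{\mu\in L_\alpha*F}\mathbb E[T_\mu]\Biggr). \tag{3}
$$

These are equations (14) and (15) of [DHHS20], where $T_\mu$ is written $\hat\mu$ and $\alpha^\dagger T_\mu$ is written $\hat\alpha^\dagger(\mu_1)$. Equation (3) is asserted there as a formal equation. Section 4 gives an analytic reading of it.

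## 3. Proof

**Lemma.** *Let $K\to X$ be a mono, let $D$ and $E$ be extensions of $K$, and let $Z$ be an extension of $X$.*

- *(a) Restriction to $E$ is a bijection $[X\oplus E,\,Z]_X\cong[E,\,Z\ominus X]_K$.*
- *(b) $(X\oplus D)\ominus X=D$.*
- *(c) If $X\subseteq T\subseteq X\oplus D$, then $T\cong X\oplus(T\cap D)$.*

*Proof.* (a) By the definition of a pushout, restriction is a bijection from morphisms $u\colon X\oplus E\to Z$ under $X$ to morphisms $e\colon E\to Z$ under $K$.

If $u$ is mono, then $e$ is mono and $e(E)\cap X=K$, because $E\cap X=K$ in $X\oplus E$. Conversely, suppose that $e$ is mono and $e(E)\cap X=K$. By (B), the subobject $X\cup e(E)$ of $Z$ is also a pushout of $X\leftarrow K\to E$. So $u$ is an isomorphism onto this subobject, and hence is mono.

The inclusion $K\subseteq e(E)\cap X$ is automatic. By (1), the condition $e(E)\cap X=K$ therefore says exactly that $e$ factors through $Z\ominus X$.

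(b) and (c). By (B), we have $X\cap D=K$ and $X\cup D=X\oplus D$. By (A), every subobject $C$ of $X\oplus D$ satisfies

$$
C=(C\cap X)\cup(C\cap D).
$$

Thus $C\cap X\subseteq K$ holds if and only if $C\subseteq D$. Comparing with (1) gives (b). For $C=T$ we obtain $T=X\cup(T\cap D)$. Also $X\cap(T\cap D)=K$, so (B) gives (c). ∎

*Proof of the Theorem.*

**Step 1: moving the rule from the state to the pattern.** We claim that, for all extensions $Z$ of $L$ and $T$ of $R$,

$$
\bigl|[T,\alpha Z]_R\bigr|=
\begin{cases}
\bigl|[\alpha^\dagger T,Z]_L\bigr|&\text{if }T\text{ is derivable},\\[2pt]
0&\text{otherwise.}
\end{cases} \tag{4}
$$

By (b), every extension $E$ of $K$ satisfies

$$
\alpha(L\oplus E)\cong R\oplus E,\qquad \alpha^\dagger(R\oplus E)\cong L\oplus E.
$$

Since each $\alpha Z$ has the form $R\oplus E$ by definition, the derivable extensions are exactly those of this form, up to isomorphism.

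Put $D=Z\ominus L$, so that $\alpha Z=R\oplus D$. By (c), any $T$ that embeds in $R\oplus D$ under $R$ is derivable. This gives the second case of (4).

For the first case, let $T=R\oplus E$. By (b) we have $\alpha Z\ominus R=D=Z\ominus L$. Applying (a) with $X=R$ and then with $X=L$ gives

$$
[R\oplus E,\,\alpha Z]_R\;\cong\;[E,D]_K\;\cong\;[L\oplus E,\,Z]_L .
$$

As $L\oplus E\cong\alpha^\dagger T$, this proves (4).

**Step 2: sorting matches by their overlap.** For any extension $Z$ of any object $X$,

$$
[F](Z)=\sum_{\mu\in X*F}\bigl|[T_\mu,Z]_X\bigr|. \tag{5}
$$

To see this, we show that each $x\in[F,Z]$ equals $u\circ m_\mu$ for exactly one $\mu\in X*F$ and one $u\in[T_\mu,Z]_X$. Such a $u$ must have image $X\cup x(F)$. It is therefore the same thing as an isomorphism from $\mu$ to the minimal gluing $X\to X\cup x(F)\leftarrow F$. Exactly one $\mu\in X*F$ admits such an isomorphism. The isomorphism is unique because $T_\mu$ is a pushout by (B), so a morphism out of it is determined by its restrictions to $X$ and $F$.

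**Step 3: summing over matches.** Let $S$ be an extension of $L$. Each match $S\to G$ restricts to exactly one match $f\colon L\to G$, so

$$
\sum_{f\in[L,G]}\bigl|[S,G_f]_L\bigr|=[S](G). \tag{6}
$$

Using (5) with $X=R$, then (4), then (6), we get

$$
\sum_{f}[F](\alpha G_f)
=\sum_{\mu\in R*F}\sum_f\bigl|[T_\mu,\alpha G_f]_R\bigr|
=\sum_{\substack{\mu\in R*F\\ T_\mu\text{ derivable}}}[\alpha^\dagger T_\mu](G). \tag{7}
$$

Using (5) with $X=L$, then (6), we get

$$
\sum_f[F](G)=\sum_{\mu\in L*F}\sum_f\bigl|[T_\mu,G_f]_L\bigr|=\sum_{\mu\in L*F}[T_\mu](G). \tag{8}
$$

Subtracting (8) from (7) gives (2), and (3) follows by linearity. ∎

## 4. Remarks

Nothing in this section is needed for the proof.

**An irreversible example.** Let $L$ and $R$ be single vertices and let $K$ be empty. The rule replaces a vertex by a fresh isolated one and destroys all incident edges. Let $F$ be one edge between two distinct vertices.

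There are three minimal gluings of a vertex with $F$: the vertex is disjoint from $F$, is its source, or is its target. Only the first has the form $R\oplus E$. Formula (2) gives

$$
Q_\alpha[F]=[\bullet\sqcup F]-\bigl([\bullet\sqcup F]+2[F]\bigr)=-2[F].
$$

This is as expected, since an edge disappears when either endpoint is replaced.

**The analytic meaning of (3).** Suppose there are countably many states, that is, isomorphism classes of objects. Let $r(G,H)$ be the total rate of rule applications that turn $G$ into $H$, and put $\lambda(G)=\sum_H r(G,H)$. Let $p_t$ be a nonnegative solution of the integrated master equation

$$
p_t(H)+\int_0^t\lambda(H)\,p_s(H)\,ds=p_0(H)+\int_0^t\sum_G p_s(G)\,r(G,H)\,ds .
$$

Let $\Phi^+$ and $\Phi^-$ be the right-hand sides of (7) and (8), summed over the rules with weights $k(\alpha)$. Those two identities say that

$$
\sum_H r(G,H)\,[F](H)=\Phi^+(G),\qquad \lambda(G)\,[F](G)=\Phi^-(G).
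$$

Multiply the master equation by $[F](H)$ and sum over $H$. All terms are nonnegative, so Tonelli's theorem gives

$$
\mathbb E_t[F]+\int_0^t\mathbb E_s\Phi^-\,ds=\mathbb E_0[F]+\int_0^t\mathbb E_s\Phi^+\,ds\qquad\text{in }[0,\infty].
$$

If the right-hand side is finite at $t=\tau$, then $\mathbb E_t[F]$ is absolutely continuous on $[0,\tau]$, and (3) holds for almost every $t$ in that interval.

**Where the saving comes from.** Identity (4) has the content of Lemmas 5 and 6 of [DHHS20]. There it is deduced from the stronger statement that corresponding matches $\alpha^\dagger T\to Z$ and $T\to\alpha Z$ are the two sides of a derivation by a larger rule. A concurrency theorem likewise builds a composite rule and shows that applying it has the correct result. Both routes must therefore verify that new diagrams are derivations, and this accounts for most of their work.

Counting needs only a bijection, and Step 1 obtains it by identifying both sets with $[E,D]_K$. The proof uses no partial maps, pasting lemmas, composite rules or analysis of reversibility. The stronger structural results have other uses and are not reproved here.

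**Credit for the ingredients.** The adjoint description of final pullback complements, from which (1) follows, goes back to Dyckhoff and Tholen [DT87]. Part (b) of the Lemma is the monic case of the known fact that pushout complements are final pullback complements [CHHK06]. Part (c) is the subobject form of the stability of pushouts under pullback [LS05]. I claim no novelty for these facts individually. The new step is the symmetric use of (a) in Step 1.
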